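\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{On rings over which every module lifts}
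\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a complete local ring, $f$ a nonzerodivisor, and $R=T/(f)$. Suppose that $\depth R\geq 4$. Given any solution in $R$ of a system of polynomial equations over $\ZZ$, we construct an $R$-module of projective dimension at most three that lifts modulo exactly the same powers of $f$ as the solution. Hence all $R$-modules lift to $T$ if and only if all such solutions do. For a perfect residue field of positive characteristic this means that $T\cong R[[f]]$. We also show that all modules lift when $R$ is regular of dimension two. This decides Grothendieck's lifting problem for every pair $(T,f)$ with $\dim R\neq 3$, and answers a question of Dao on weakly liftable modules for every such pair.
\end{abstract}

\maketitle

\section{Introduction: the lifting problem for a given ring}

Rings are commutative and Noetherian, and modules are finitely generated. We fix a complete local ring $(T,\n)$ and a nonzerodivisor $f\in\n$, and write $(R,\m,k)$ for $T/(f)$. An $R$-module \emph{lifts} to $T$ if it has the form $M'/fM'$ for a $T$-module $M'$ on which $f$ is a nonzerodivisor. It \emph{weakly lifts} if it is a direct summand of a module that lifts. The subject goes back to the following question.

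\begin{ques}[Grothendieck]\label{qG}
Suppose that $T$ is regular and $f\in\n\setminus\n^2$. Is every $R$-module liftable to $T$?
\end{ques}

The answer is yes when $T\to R$ has a section as a map of rings, for then $T\cong R[[f]]$ and $M[[f]]$ lifts $M$. This covers all $T$ containing a field. In mixed characteristic the question was studied because of its bearing on Serre's positivity conjecture, which has since been proved by other means \cite{OAI,Ma,Lau}. Buchsbaum and Eisenbud \cite{BE} lifted certain cyclic modules of small projective dimension. Hochster \cite{Ho} then found pairs $(T,f)$, with residue characteristic $2$, for which the answer is no. Over singular rings $R$, unliftable modules of finite projective dimension appear in \cite{PS,Jo,KS,ST}. Auslander, Ding and Solberg \cite{ADS} introduced weak lifting and identified it with lifting to $T/(f^2)$. Dao \cite{Da} gave concrete obstructions to weak lifting, and asked:

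\begin{ques}[{\cite[Section 6]{Da}}]\label{qD}
Suppose that $T$ is regular, and that either $f\in\n\setminus\n^2$ or, more generally, $f\neq0$. Can an $R$-module weakly lift to $T$ without lifting?
\end{ques}

When $R$ is a power series ring over a field of characteristic $p$, more is known from work on moduli spaces. Langer \cite{La} constructed finite schemes that do not lift to a prescribed ring in which $p\neq 0$. Building on Vakil's Murphy's law \cite{Va}, Jelisiejew \cite{Je} found finite schemes in $16$ variables that lift modulo $p^n$ and no further. This answers Question \ref{qD} for $T=\ZZ_p[[x_1,\dots,x_{16}]]$ and $f=p$. Recently De Clercq \cite{DC} gave three commuting matrices with no commuting lifts.

These results concern special rings, usually chosen to fit the example. They do not say for which pairs $(T,f)$ Grothendieck's question has a positive answer. We determine these pairs in every dimension but one.

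\begin{thm}\label{intro}
Let $T$ be regular with perfect residue field, let $f\in\n\setminus\n^2$, and assume $\dim R\neq3$. Then every $R$-module lifts to $T$ if and only if $\dim R\leq2$ or $T\cong R[[f]]$.
\end{thm}

For other residue fields the same holds with the condition $T\cong R[[f]]$ replaced by a condition on polynomial equations; see Corollary \ref{groth}. We have not been able to treat dimension three.

The negative part comes from a statement that needs no regularity at all. If $\depth R\geq4$, then \emph{any} obstruction to lifting a solution of polynomial equations from $R$ to $T$ is reproduced, at the same power of $f$, by a module of projective dimension at most three. The obstruction may occur at an arbitrarily high power of $f$. It is then invisible to the theory of weak lifting; in Example \ref{high} all modules weakly lift, although not all lift.

Section 2 collects the facts about liftings and Artin approximation that we need. Section 3 proves the statement just described (Theorem \ref{univ}). As in \cite{Mn,Va}, equations are encoded by von Staudt's configurations of points and lines. The idea of adding a frame to a module to suppress unwanted deformations is due to Jelisiejew \cite{Je}. Our frame is different: it consists of many complete intersections of codimension two that meet pairwise in codimension four. It can be built inside any ring of depth four, with no grading and no coefficient ring.

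In Section 4 we characterize the pairs $(T,f)$ for which all modules lift (Theorem \ref{all}), settle dimension two (Theorem \ref{two}), and deduce Theorem \ref{intro}. Section 5 shows that cyclic modules suffice over normal rings of depth at least seven. In Section 6 we answer Question \ref{qD} and list what remains open.

\section{Notations and preliminary results}

Put $T_n=T/(f^n)$ for $n\geq1$, and $T_\infty=T$. A $T_n$-module $X$ is \emph{$f$-flat} if multiplication by $f^j$ induces a bijection
\begin{equation}\label{flat}
X/fX\longrightarrow f^jX/f^{j+1}X\qquad\text{for all }0\leq j<n.
\end{equation}
Equivalently, $\Tor^{T_n}_i(X,R)=0$ for $i>0$. For $n=\infty$ this says that $f$ is a nonzerodivisor on $X$. Extensions of $f$-flat modules are $f$-flat.

A \emph{lifting} of an $R$-module $M$ to $T_n$ is an $f$-flat $T_n$-module $M'$ with an isomorphism $M'/fM'\cong M$. In that case $M'/f^jM'$ is a lifting to $T_j$ for $j\leq n$. A bar denotes reduction modulo $f$.

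\begin{lem}\label{basic}
Let $\varphi\colon X\to Y$ be a map of $f$-flat $T_n$-modules.
\begin{enumerate}
\item If $\bar\varphi$ is injective, then so is $\varphi$, and $\coker\varphi$ is a lifting of $\coker\bar\varphi$.
\item If $\bar\varphi$ is surjective, then so is $\varphi$, and $\ker\varphi$ is a lifting of $\ker\bar\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
On the associated graded modules for the $f$-adic filtration, $\varphi$ induces $\bar\varphi$ in each degree $j<n$. In case (1) it follows that $\varphi$ is injective and $\varphi^{-1}(f^jY)=f^jX$. So each graded piece of $\coker\varphi$ is $\coker\bar\varphi$. For (2), use Nakayama's lemma and the long exact sequence of $\Tor$.
\end{proof}

In particular, if $y$ is an $R$-regular sequence and $y'$ is any preimage in $T_n$, then $y'$ is $T_n$-regular and $T_n/(y')$ is a lifting of $R/(y)$. The next lemma lets us recover a quotient of a module from a lifting.

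\begin{lem}\label{quot}
Let $0\to K\to M\to Q\to0$ be an exact sequence of $R$-modules. Suppose that an ideal $\fb$ satisfies $\fb K=0$ and $\grade(\fb,Q)\geq2$. If $M'$ is a lifting of $M$ to $T_n$, with $n<\infty$, then $M\to Q$ lifts to a map from $M'$ to a lifting of $Q$.
\end{lem}

\begin{proof}
We take local cohomology with support in $V(\fb)\subseteq\Spec R=\Spec T_n$. The hypotheses give $H^0_\fb(M)=K$ and $H^1_\fb(M)=0$. Each $f^jM'$ has a finite filtration with quotients $M$, so $H^1_\fb(f^jM')=0$. Hence for $j<n$ the image of $H^0_\fb(f^jM')$ in $f^jM'/f^{j+1}M'\cong M$ is exactly $K$. So for $Q'=M'/H^0_\fb(M')$, multiplication by $f^j$ identifies $f^jQ'/f^{j+1}Q'$ with $M/K=Q$.
\end{proof}

We quote two published results. The second is the strong form of Artin approximation.

\begin{prop}[{\cite[Proposition 3.2]{ADS}}]\label{ads}
An $R$-module weakly lifts to $T$ if and only if it lifts to $T_2$.
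\end{prop}

\begin{thm}[Pfister and Popescu \cite{PP}; see also \cite{Ro}]\label{artin}
Let $(S,\n_S)$ be a complete local ring.
\begin{enumerate}
\item If a finite system of polynomial equations over $S$ is solvable modulo $\n_S^\nu$ for every $\nu$, then it is solvable in $S$.
\item Given $g_1,\dots,g_m\in S[[X_1,\dots,X_r]]$, there is an integer $\nu$ with the following property. Every $r$-tuple $x$ in $\n_S$ such that all $g_i(x)\in\n_S^\nu$ is congruent modulo $\n_S^2$ to a common zero of the $g_i$.
\end{enumerate}
\end{thm}

\begin{dfn}
A \emph{system} is a finite set $F\subset\ZZ[X_1,\dots,X_r]$, and a \emph{solution} in a ring is a common zero of $F$ in that ring. A solution $\xi\in R^r$ \emph{lifts to $T_n$} if it is the reduction of a solution in $T_n$.
\end{dfn}

\section{Modules that imitate a system of equations}

This section is devoted to the following theorem. The case $c=4$ is the important one; larger $c$ is used only in Section 5.

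\begin{thm}\label{univ}
Let $4\leq c\leq\depth R$, and let $\xi$ be a solution in $R$ of a system $F$. There is an $R$-module $M$, with $\pd_RM\leq c-1$ and $\grade M\geq c-2$, such that for all $1\leq n\leq\infty$,
\[
M\text{ lifts to }T_n\quad\Longleftrightarrow\quad\xi\text{ lifts to }T_n .
\]
\end{thm}

We pass from equations to modules through two intermediate objects, configurations and marked modules. We start at the end closest to modules.

\begin{dfn}
A \emph{mark} on an $R$-module $N$ is a triple $(v;a,b)$ with $v\in N$, $a,b\in\m$ and $av=bv=0$. A \emph{marked module} is a module $N$ with a finite family of marks. It \emph{lifts to $T_n$} if $N$ has a lifting $N'$ in which every mark lifts. That is, for each mark there are preimages $v'\in N'$ and $a',b'\in T_n$ with $a'v'=b'v'=0$.
\end{dfn}

The preimages are chosen separately for each mark, even if two marks share an entry.

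\begin{lem}\label{frame}
Let $c\geq4$, and let $N\neq0$ be a marked module with $\pd_RN\leq c$ and $\grade N\geq c$. For each $n<\infty$ there is an $R$-module $M$, with $\pd_RM\leq c-1$ and $\grade M\geq c-2$, such that for all $m\leq n$ the module $M$ lifts to $T_m$ if and only if the marked module $N$ does.
\end{lem}

\begin{proof}
Let $(v_j;a_j,b_j)$, $j=1,2,\dots$, be the marks, and put $\fa=\Ann N$. A mark $(v;0,0)$ imposes no condition. After adding such marks we may assume that, for each $j$, the elements $v_i$ with $i\neq j$ generate $N$.

Choose a regular sequence $z=z_1,\dots,z_{c-4}$ in $\fa^n$. It is empty if $c=4$. Then $\grade(\fa,R/(z))\geq4$. We choose inductively
\[
a_j^*\in a_j+\fa^n,\qquad b_j^*\in b_j+\fa^n,\qquad E_j=R/(z,a_j^*,b_j^*),
\]
so that $a_j^*,b_j^*$ is a regular sequence on $R/(z)$ and on $E_1,\dots,E_{j-1}$. This is possible because $\fa$ has grade at least two on each of these modules, and because a coset of $\fa^n$ cannot be covered by finitely many primes none of which contains $\fa$ \cite[Theorem 124]{Ka}. Regular sequences in a local ring can be permuted. So $a_i^*,b_i^*$ is regular on $E_j$ whenever $i\neq j$.

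Define $M$ by the exact sequence
\begin{equation}\label{defM}
0\longrightarrow M\longrightarrow\bigoplus_jE_j\longrightarrow N\longrightarrow0,
\end{equation}
in which $1\in E_j$ maps to $v_j$. Each $E_j$ has grade and projective dimension $c-2$, so $M$ satisfies the stated bounds.

Fix $m\leq n$. Every element of $\fa^n$ has a preimage in $T_m$ that is a sum of $n$-fold products of preimages of elements of $\fa$. Such a preimage kills every lifting $N'$ of $N$ to $T_m$, since each factor maps $N'$ into $fN'$. Let $z'$, $\alpha_j$, $\beta_j$ be preimages of this kind of $z$, $a_j^*-a_j$, $b_j^*-b_j$.

Suppose that the marked module lifts to $T_m$, with data $N'$ and $(v_j';a_j',b_j')$. The elements $v_j'$ define a map
\[
\bigoplus_jT_m/(z',\,a_j'+\alpha_j,\,b_j'+\beta_j)\longrightarrow N'
\]
lifting the surjection in \eqref{defM}. By Lemma \ref{basic} its kernel is a lifting of $M$.

Conversely, let $M'$ be a lifting of $M$ to $T_m$, and fix $j$. The projection $M\to E_j$ is surjective, because $v_j\in\sum_{i\neq j}Rv_i$. Its kernel lies in $\bigoplus_{i\neq j}E_i$. So the kernel is killed by $\fb=\prod_{i\neq j}(a_i^*,b_i^*)$, and $\grade(\fb,E_j)\geq2$. By Lemma \ref{quot} the projection lifts to a map $M'\to E_j'$, where $E_j'$ is a lifting of $E_j$. By Lemma \ref{basic}, the cokernel $N'$ of $M'\to\bigoplus_j E_j'$ is a lifting of $N$.

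Let $e_j'\in E_j'$ be a preimage of $1$, and let $v_j'$ be its image in $N'$. Any preimage of $a_j^*$ maps $e_j'$ into $fE_j'=fT_me_j'$. Hence some preimage of $a_j^*$ kills $e_j'$. Subtracting $\alpha_j$, we get a preimage of $a_j$ that kills $v_j'$. The same applies to $b_j$, so all the marks lift.
\end{proof}

Now fix an $R$-regular sequence $y=y_1,\dots,y_c$ in $\m$, with $c\geq4$, and put
\[
A=R/(y),\qquad J=(y)^2,\qquad B=R/J,\qquad V=(y)/J\subseteq B .
\]
Then $V$ is a free $A$-module with basis $y_1,\dots,y_c$. For a preimage $y'$ of $y$ in $T_n$ we define $A',J',B',V'$ in the same way. The $A'$-module $V'$ is free with basis $y'$. Hence $A'$, $V'$, $B'$ are liftings of $A$, $V$, $B$, and $J'/fJ'=J$ by Lemma \ref{basic}.

\begin{dfn}
A \emph{point} of $V$ is an element that belongs to a basis. A \emph{line} is a submodule generated by two members of a basis. A \emph{configuration} consists of finite families of points $P_\alpha$ and lines $L_\beta$, and a set of pairs $(\alpha,\beta)$, called \emph{incidences}, for which $P_\alpha\in L_\beta$. We require each $\alpha$ to occur in an incidence.

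A \emph{lifting} of the configuration to $T_n$ consists of a preimage $y'$ of $y$, and of points $P_\alpha'$ and lines $L_\beta'$ of $V'$ reducing to $P_\alpha$ and $L_\beta$, such that $P_\alpha'\in L_\beta'$ for every incidence $(\alpha,\beta)$.
\end{dfn}

\begin{lem}\label{config}
For every configuration there is a marked module $N$, with $\Ann N=J$ and $\pd_RN\leq c$, such that for all $n<\infty$ the marked module lifts to $T_n$ if and only if the configuration does.
\end{lem}

\begin{proof}
Put $h_{tu}=y_t+y_u$ for $t\neq u$. Let $\mathcal W$ be the following family of direct summands of $V$: two copies of $0$, the modules $Ay_s$, the modules $Ah_{tu}$, and the lines $L_\beta$. For $W\in\mathcal W$ choose a pair $w_1,w_2\in(y)$ whose classes generate $W$. In the first three cases we take $(0,0)$, $(y_s,0)$ and $(h_{tu},0)$. Let
\[
N=\bigoplus_{W\in\mathcal W}(B/W)\,e_W ,
\]
and write $g_1,g_2$ for the generators of the two summands with $W=0$. Each $B/W$ is an extension of $A$ by the free $A$-module $V/W$, so $\pd_RN\leq c$. We put three kinds of marks on $N$:
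\begin{itemize}
\item[(a)] $(e_W;w_1,w_2)$ for each $W\in\mathcal W$.
\item[(b)] $(v;y_sy_t,0)$ for all $s,t$, where $v$ runs through $g_1$, $g_2$, $g_1+g_2$, and the elements $g_1+e_W$, $g_2+e_W$ with $W\neq0$.
\item[(c)] $(\sum_\beta e_{L_\beta};p_\alpha,0)$ for each $\alpha$. Here $p_\alpha\in(y)$ represents $P_\alpha$, and the sum is over the incidences $(\alpha,\beta)$.
\end{itemize}

Suppose that the configuration lifts. Let $W'$ be $0$, $A'y_s'$, $A'(y_t'+y_u')$ or $L_\beta'$, according to the type of $W$. Then $\bigoplus B'/W'$ is a lifting of $N$. All marks lift to it, since $J'\to J$ is surjective and so representatives can be adjusted freely.

Conversely, let $N'$ be a lifting of $N$ to $T_n$ in which all marks lift. Write $(e_W';w_1',w_2')$ for the lifted marks (a). For $W=Ay_s$ we denote $e_W,e_W',w_1'$ by $e_s,e_s',y_s'$. For $W=Ah_{tu}$ we denote them by $e_{tu},e_{tu}',h_{tu}'$. This choice of $y'$ defines $A',J',B',V'$. We first prove, for $1\leq j\leq n$, that
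\begin{equation}\label{ind}
J'N'\subseteq f^jN'\qquad\text{and}\qquad h_{tu}'\in(y')+(f^j)\ \text{ for all }t\neq u .
\end{equation}
This is clear for $j=1$. Assume it for some $j<n$. By \eqref{flat} and the equality $J'/fJ'=J$, there is an $R$-linear map $\Phi\colon J\to\End_R(N)$ determined by
\[
q'x=f^jx_1\quad\Longrightarrow\quad\Phi(\bar q')(\bar x)=\bar x_1\qquad(q'\in J',\ x,x_1\in N').
\]
The first part of \eqref{ind} holds for $j+1$ exactly when $\Phi=0$.

\emph{Step 1: each $\Phi(q)$ is multiplication by an element of $B$.} It is enough to treat $q=y_sy_t$. Let $(v;q,0)$ be a mark of type (b), and let $q''v'=0$ be its lift. Since $\Ann v=J$, Lemma \ref{basic} shows that the map $B'/f^jB'\to N'/f^jN'$ sending $1$ to $v'$ is injective. Hence $q''=q'+f^jr$ with $q'\in J'$ and $r\in T_n$. The equation $q''v'=0$ now gives $\Phi(q)v=-\bar rv$. So $\Phi(q)v\in Bv$ for every $v$ listed in (b).

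Taking $v=g_1,g_2,g_1+g_2$, we see that $\Phi(q)$ multiplies $g_1$ and $g_2$ by the same element $\gamma(q)\in B$. Put $\psi=\Phi(q)-\gamma(q)$. For $W\neq0$,
\[
\psi(e_W)=\psi(g_1+e_W)=\psi(g_2+e_W)\in B(g_1+e_W)\cap B(g_2+e_W)=0 .
\]
So $\Phi(q)=\gamma(q)$, and $\gamma\colon J\to B$ is $R$-linear.

\emph{Step 2: the induction step.} If $s\neq t$, then $y_s'y_t'$ kills $e_s'$ and $e_t'$. Hence
\begin{equation}\label{cross}
\gamma(y_sy_t)\in Ay_s\cap Ay_t=0\qquad(s\neq t).
\end{equation}
Next fix $t\neq u$, and write $h_{tu}'=\ell+f^jr$ with $\ell\in(y')$. Choose $s\notin\{t,u\}$. The equation $y_s'h_{tu}'e_{tu}'=0$ gives
\[
\bigl(\gamma(y_sh_{tu})+\bar ry_s\bigr)e_{tu}=0 .
\]
The first term vanishes by \eqref{cross}. So $\bar ry_s\in Ah_{tu}$ in $V$, which forces $\bar r\in(y)$. Therefore $h_{tu}'\in(y')+(f^{j+1})$, and we may choose $\ell\in(y')$ with $\ell\equiv h_{tu}'$ modulo $f^{j+1}$.

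The element $y_t'\ell\in J'$ then kills $e_t'$ and maps $e_{tu}'$ into $f^{j+1}N'$. Hence $\gamma(y_th_{tu})\in Ay_t\cap Ah_{tu}=0$. Together with \eqref{cross} this gives $\gamma(y_t^2)=0$. So $\Phi=0$, and \eqref{ind} is proved. For $j=n$ it says that $J'N'=0$ and that all $h_{tu}'$ lie in $(y')$.

\emph{Step 3: lifting the lines.} Let $W$ be a line, and let $w'$ be $w_1'$ or $w_2'$. Suppose that $w'=\ell+f^jr$ with $\ell\in(y')$ and $1\leq j<n$. Since $J'N'=0$, for all $s$ we have
\[
0=y_s'w'e_W'=f^jry_s'e_W' .
\]
So $\bar r$ kills $V/W$, which is a nonzero free $A$-module. Hence $\bar r\in(y)$ and $w'\in(y')+(f^{j+1})$. By induction, $w'\in(y')$. Thus $w_1',w_2'$ generate a line $W'$ of $V'$ reducing to $W$.

For the other members of $\mathcal W$, let $W'$ be $0$, $A'y_s'$ or $A'h_{tu}'$. The elements $e_W'$ define a map
\[
\bigoplus_{W\in\mathcal W}B'/W'\longrightarrow N'
\]
of $f$-flat modules that is bijective modulo $f$. By Lemma \ref{basic} it is an isomorphism.

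\emph{Step 4: lifting the points.} Let $p_\alpha'v'=0$ be the lift of the mark (c) for $\alpha$. For every incidence $(\alpha,\beta)$, the component of $v'$ in $B'/L_\beta'$ is a unit. So $p_\alpha'$ maps to zero in $B'/L_\beta'$. Therefore $p_\alpha'\in(y')$, and its class $P_\alpha'\in V'$ lies on all these lines $L_\beta'$. This is a lifting of the configuration.
\end{proof}

The last lemma is von Staudt's construction. We arrange it so that no step requires the coordinates to be distinct or invertible, since $A$ may have nilpotents and a finite residue field.

\begin{lem}\label{staudt}
Let $\xi$ be a solution in $A$ of a system $F$. There is a configuration with the following property. For every $n<\infty$ and every preimage $y'$ of $y$ in $T_n$, the configuration has a lifting in $V'$ if and only if $\xi$ is the reduction of a solution in $A'$.
\end{lem}

\begin{proof}
By adding variables for the intermediate results of a computation, we may assume that the variables are $X_0,\dots,X_r$ and that the equations are $X_0=1$ and some equations of the forms
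\[
X_iX_j=X_l,\qquad X_i+X_j=X_l .
\]
We include $X_iX_0=X_i$ and $X_0X_i=X_i$ for all $i$. As points we take $y_1,y_2,y_3$, the elements
\[
P_i=y_1+\xi_iy_2,\qquad Q_i=y_2-\xi_iy_3,\qquad S_i=y_1+\xi_iy_3,
\]
and, for each equation $X_i+X_j=X_l$, an element $U=y_1+\xi_iy_2+\xi_jy_3$. Each of the lists below gives one line, generated by its first two members and declared incident to all its members:
\begin{itemize}
\item $(y_1,y_2,P_0,\dots,P_r)$, \ $(y_2,y_3,Q_0,\dots,Q_r)$, \ $(y_1,y_3,S_0,\dots,S_r)$;
\item $(P_i,Q_j,S_l)$ for each equation $X_iX_j=X_l$;
\item $(P_i,y_3,U)$, \ $(S_j,y_2,U)$, \ $(U,Q_0,P_l)$ for each equation $X_i+X_j=X_l$.
\end{itemize}
In each list the first two members are part of a basis. The incidences hold because $S_l=P_i-\xi_iQ_j$ in the product case, and $P_l=U+\xi_jQ_0$ in the sum case. If $\xi$ is the reduction of a solution in $A'$, the same formulas give a lifting of the configuration.

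Conversely, take a lifting in $V'$. Each lifted line is generated by the lifts of the first two members of its list. Let $v_1,v_2,v_3$ be the lifts of the points $y_1,y_2,y_3$; they are part of a basis. We may multiply any lifted point by a unit congruent to $1$ modulo $f$. So we may assume that
\[
P_i'=v_1+\rho_iv_2,\qquad Q_i'=v_2-\sigma_iv_3,\qquad S_i'=v_1+\tau_iv_3,
\]
where $\rho_i,\sigma_i,\tau_i\in A'$ reduce to $\xi_i$. After rescaling $v_2$ and $v_3$ we also have $\rho_0=\sigma_0=1$.

The line attached to $X_iX_j=X_l$ gives $\tau_l=\rho_i\sigma_j$. For the equations $X_iX_0=X_i$ and $X_0X_i=X_i$ this says that $\rho_i=\tau_i=\sigma_i$. So $\rho$ satisfies all the product equations.

For an equation $X_i+X_j=X_l$, the first two lines show that $U'$ is a unit multiple of $v_1+\rho_iv_2+\rho_jv_3$. The third line then gives $\rho_l=\rho_i+\rho_j$. Thus $\rho$ is a solution in $A'$ reducing to $\xi$.
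\end{proof}

We can now assemble the pieces. The ideal $(y')$ is not under our control, so we add equations that force it into a high power of $\n$.

\begin{proof}[Proof of Theorem \ref{univ}]
Choose a regular sequence $x_1,\dots,x_c$ in $\m$. If $\xi$ lifts to $T$, take $M=R/(x_1,\dots,x_{c-2})$.

Suppose that it does not. Let $\tilde\xi$ be any preimage of $\xi$ in $T$. Lifting $\xi$ amounts to solving the polynomial equations $F(\tilde\xi+fZ)=0$ in $Z$. By Theorem \ref{artin}(1) for $T$, there is a least finite $n$ such that $\xi$ does not lift to $T_n$, and $n\geq2$. By the same theorem for $T_n$, there is an integer $\nu\geq1$ such that
\begin{equation}\label{nosol}
\text{no preimage $\xi'$ of $\xi$ in $T_n$ satisfies }F(\xi')\subseteq\n^\nu T_n .
\end{equation}

Put $y_s=x_s^\nu$. Enlarge $F$ by new variables $Y_1,\dots,Y_c$ and the equations $Y_s^\nu=0$. The image of $(\xi,x)$ in $A=R/(y)$ is a solution of the enlarged system. Applying Lemmas \ref{staudt}, \ref{config} and \ref{frame} in turn, we obtain a module $M$ with the required bounds and with the following property. For $m\leq n$, the module $M$ lifts to $T_m$ if and only if, for some preimage $y'$ of $y$ in $T_m$, this solution is the reduction of a solution in $T_m/(y')$.

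Since $\xi$ lifts to $T_{n-1}$, so does $M$: take any preimage $x'$ of $x$, and put $y_s'=(x_s')^\nu$.

Suppose that $M$ lifts to $T_n$. We obtain $y'$ and a solution in $T_n/(y')$. Because $(y')$ maps onto $(y)$, we can represent this solution by preimages $\xi',x'$ in $T_n$ of $\xi,x$. Then
\[
F(\xi')\subseteq(y')\qquad\text{and}\qquad(x_s')^\nu\in(y')\ \text{ for all }s .
\]
The resulting map $T_n/((x_1')^\nu,\dots,(x_c')^\nu)\to T_n/(y')$ is a map between liftings of $A$ and is the identity modulo $f$. By Lemma \ref{basic} it is an isomorphism. Hence $(y')\subseteq\n^\nu T_n$, which contradicts \eqref{nosol}.

So $M$, like $\xi$, lifts to $T_m$ exactly when $m<n$.
\end{proof}

\section{Rings over which every module lifts}

\begin{thm}\label{all}
Suppose that $\depth R\geq4$. The following are equivalent:
\begin{enumerate}
\item Every $R$-module lifts to $T$.
\item Every $R$-module of projective dimension at most $3$ lifts to $T$.
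\item Every solution in $R$ of every system lifts to $T$.
\end{enumerate}
They are implied by the following condition:
\begin{enumerate}
\item[(4)] $T\to R$ has a section as a map of rings; that is, $T\cong R[[f]]$.
\end{enumerate}
If $k$ is perfect of characteristic $p>0$, then all four conditions are equivalent.
\end{thm}

\begin{proof}
A section gives a map from the power series ring $R[[f]]$ to $T$, which is an isomorphism by Lemma \ref{basic}. So the two forms of (4) agree. Clearly (4) implies (3), and (1) implies (2). Theorem \ref{univ} with $c=4$ shows that (2) implies (3).

Assume (3). Let $d_1,d_2$ be the first two matrices in a free resolution of an $R$-module $M$. Their entries solve the system $d_1d_2=0$. So they have preimages over $T$ with $d_1'd_2'=0$. Suppose that $fx=d_1'u$. Then $\bar u\in\ker d_1$, so $u=d_2'w+fu_1$ for some $w,u_1$, and $x=d_1'u_1$. Thus $f$ is a nonzerodivisor on $\coker d_1'$, which proves (1).

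Finally assume (3), with $k$ perfect of characteristic $p$. Then $T$ is an algebra over the Witt ring $\mathsf W$ of $k$. Write $R=\mathsf W[[X_1,\dots,X_r]]/(g_1,\dots,g_m)$, and let $x_i\in\m$ be the image of $X_i$. Take $\nu$ as in Theorem \ref{artin}(2) for the $g_i$, regarded as power series over $T$. Expand
\[
g_i=\sum_{|\alpha|<\nu}c_{i\alpha}X^\alpha+\sum_{|\alpha|=\nu}h_{i\alpha}X^\alpha,\qquad
c_{i\alpha}=\sum_{l<\nu}p^l\,d_{i\alpha l}^{\,p^\nu}+p^\nu e_{i\alpha},
\]
with $h_{i\alpha}\in\mathsf W[[X]]$ and $c_{i\alpha},d_{i\alpha l},e_{i\alpha}\in\mathsf W$. The second expansion exists because $k$ is perfect.

After these substitutions, the equations $g_i(x)=0$ become polynomial relations over $\ZZ$ among $x$ and the images in $R$ of the $d$'s, $e$'s and $h$'s. By (3), these elements have preimages $x',d',e',h'$ in $T$ satisfying the same relations. Since $d'\equiv d$ modulo $\n$, we have $(d')^{p^\nu}\equiv d^{p^\nu}$ modulo $\n^\nu$. It follows that $g_i(x')\in\n^\nu$ for all $i$.

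So the $g_i$ have a common zero congruent to $x'$ modulo $\n^2$. It defines a map of $\mathsf W$-algebras $\sigma\colon R\to T$. The composite $\theta\colon R\to T\to R$ is the identity on $k$ and on $\m/\m^2$. Hence $\theta$ is surjective, and so it is an automorphism. Then $\sigma\theta^{-1}$ is a section.
\end{proof}

Some hypothesis on the depth is necessary, as the next result shows. Regularity is needed in it: see \cite{KS} for an unliftable module of finite projective dimension over a two-dimensional quadric cone.

\begin{thm}\label{two}
If $R$ is regular of dimension at most two, then every $R$-module lifts to $T$.
\end{thm}

\begin{proof}
A module of projective dimension at most one is the cokernel of an injective matrix, and it lifts by Lemma \ref{basic}. So we may assume that $\dim R=2$.

Fix $x\in\m\setminus\m^2$, so that $D=R/(x)$ is a discrete valuation ring. Call a module \emph{standard} if it is a finite direct sum of modules $R/(x^i)$ with $1\leq i\leq\infty$, where $x^\infty=0$. Let $x'\in T$ be a preimage of $x$. Then $T/((x')^i)$ is a lifting of $R/(x^i)$. A map $R/(x^i)\to R/(x^j)$ is multiplication by an element of the ideal $(x^j):x^i$. This ideal is zero or is generated by a power of $x$, and the same power of $x'$ gives a map between the liftings. So all maps between standard modules lift. By Lemma \ref{basic}, it suffices to write every module $M$ as the cokernel of an injective map of standard modules.

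The submodules $(0:_Mx^i)$ form an ascending chain, which stabilizes. So there is a surjection $Q\to M$, with $Q$ standard, such that $(0:_Qx^i)\to(0:_Mx^i)$ is surjective for all $i\geq1$. Let $K$ be its kernel. We show that $K$ is standard.

By the snake lemma, $K/x^iK$ embeds in $Q/x^iQ$, which has no nonzero submodule of finite length. Hence each $G_i=x^iK/x^{i+1}K$ is a free $D$-module. The kernels $K_i$ of the surjections $x^i\colon G_0\to G_i$ therefore form an ascending chain of direct summands of $G_0$. Choose a basis of $G_0$ that contains a basis of each $K_i$. For a basis element $u$, let $i(u)$ be the least $i$ with $u\in K_i$, or $\infty$ if there is none.

Let $\tilde u\in K$ be a preimage of $u$. If $i=i(u)$ is finite, then $x^i\tilde u=x^{i+1}w$ for some $w\in K$. Replacing $\tilde u$ by $\tilde u-xw$, we get $x^i\tilde u=0$. The elements $\tilde u$ then define a map
\[
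\bigoplus_uR/(x^{i(u)})\longrightarrow K
\]
that is bijective on the associated graded modules for the $x$-adic filtration. It is surjective by Nakayama's lemma and injective by Krull's intersection theorem.
\end{proof}

We can now answer Question \ref{qG}. The following contains Theorem \ref{intro}.

\begin{cor}\label{groth}
Let $T$ be regular, let $f\in\n\setminus\n^2$, and assume $\dim R\neq3$. Then every $R$-module lifts to $T$ if and only if $\dim R\leq2$ or every solution in $R$ of every system lifts to $T$. Moreover:
\begin{enumerate}
\item If $k$ is perfect, the last condition is equivalent to $T\cong R[[f]]$ when $\dim R\geq4$.
\item If $T$ is unramified of mixed characteristic $(0,p)$, with any residue field, the last condition is equivalent to $p\notin\m^2$.
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion follows from Theorems \ref{all} and \ref{two}. If $T$ contains a field, then $T\cong R[[f]]$ by Cohen's structure theorem. Otherwise $k$ has positive characteristic, and (1) follows from Theorem \ref{all}.

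For (2), suppose first that $p\notin\m^2$. Then $p,f$ is part of a regular system of parameters of $T$. So $T$ is a power series ring over a Cohen ring, with $f$ as one of the variables, and $T\cong R[[f]]$. If $p\in\m^2$, write $p=\sum a_ib_i$ in $R$ with $a_i,b_i\in\m$. This solution of $p=\sum X_iY_i$ cannot lift to $T$, because $p\notin\n^2$.
\end{proof}

\section{Cyclic modules}

Much of the literature, including \cite{BE,Ho,Da}, concentrates on cyclic modules. In larger depth these already exhibit all the behavior found above.

\begin{thm}\label{cyclic}
Suppose that $R$ is a normal domain of depth at least $7$, and let $\xi$ be a solution in $R$ of a system. There is an ideal $I$, with $\pd_RR/I<\infty$, such that for all $1\leq n\leq\infty$ the module $R/I$ lifts to $T_n$ if and only if $\xi$ does. In particular, if all cyclic $R$-modules of finite projective dimension lift to $T$, then all $R$-modules do.
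\end{thm}

\begin{proof}
If $\xi$ lifts to $T$, take $I=0$. Otherwise take $M$ as in Theorem \ref{univ} with $c=7$. Then $M\neq0$ has finite projective dimension, and $\Ext^i_R(M,R)=0$ for $i\leq4$. Choose exact sequences
\[
0\to Z_1\to G_0\to M\to0,\qquad0\to Z_2\to G_1\to Z_1\to0
\]
with $G_0,G_1$ free. By Bourbaki's theorem \cite[Chapter VII, \S4, Theorem 6]{Bo}, there is an exact sequence
\[
0\to G\to Z_2\to I\to0
\]
with $G$ free and $I$ a nonzero ideal. Since $\pd_R I<\infty$, the ideal $I$ is isomorphic to an ideal of grade at least two \cite{Mc}, and we replace $I$ by that ideal. It is proper, because $Z_2$ is not free. It suffices to show, for $n<\infty$, that $R/I$ lifts to $T_n$ if and only if $M$ does.

We use the following remark. If $X'$ is a lifting of $X$ to $T_n$, then $\Ext^i_{T_n}(X',R)=\Ext^i_R(X,R)$ for all $i$. The module $fT_n$ has a finite filtration with quotients $R$. So if $\Ext^{i+1}_R(X,R)=0$, then $\Ext^i_{T_n}(X',T_n)\to\Ext^i_R(X,R)$ is surjective.

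Suppose that $R/I$ lifts. Then so does $I$, by Lemma \ref{basic}. We have
\[
\Ext^2_R(I,R)=\Ext^2_R(Z_2,R)=\Ext^4_R(M,R)=0 .
\]
So the class of the extension $Z_2$ lifts, which gives a lifting of $Z_2$. Next, $\Ext^1_R(Z_2,R)=\Ext^3_R(M,R)=0$, so the map $Z_2\to G_1$ lifts, and its cokernel is a lifting of $Z_1$. Finally, $\Ext^1_R(Z_1,R)=\Ext^2_R(M,R)=0$, so $Z_1\to G_0$ lifts, and its cokernel is a lifting of $M$.

Conversely, suppose that $M$ lifts. Maps from free modules always lift. So Lemma \ref{basic} gives liftings of $Z_1$ and $Z_2$, and then a lifting $I'$ of $I$. By the same lemma, $I'$ has a finite free resolution over $T_n$. It is invertible on the open set $U=\Spec T_n\setminus V(I)$. Taking the determinant of the resolution, we get $I'|_U\cong\mathcal O_U$.

Since $\grade I\geq2$, we have $\Gamma(U,\mathcal O_U)=T_n$. So there is a map $I'\to T_n$ that is an isomorphism on $U$. Again because $\grade I\geq2$, its reduction $I\to R$ is multiplication by an element of $R$, and this element, being invertible on $U$, is a unit. By Lemma \ref{basic}, the cokernel of $I'\to T_n$ is a lifting of $R/I$.

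The last assertion now follows from Theorem \ref{all}.
\end{proof}

\section{Weakly liftable modules, examples and open questions}

By Proposition \ref{ads}, a module that lifts to some $T_n$ with $n\geq2$, but not to $T$, is weakly liftable and not liftable. Such modules are very common.

\begin{cor}\label{weak}
Suppose that $\depth R\geq4$, and let $1\leq n<\infty$.
\begin{enumerate}
\item If $T$ is reduced and some $R$-module does not lift to $T$, then some $R$-module of projective dimension at most $3$ lifts to $T_n$ but not to $T$.
\item Suppose either that $f\in\n^2$, or that $T$ is an unramified regular local ring of mixed characteristic $(0,p)$ and $p\in\m^2$. Then some $R$-module of projective dimension at most $3$ lifts to $T_n$ but not to $T_{n+1}$.
\end{enumerate}
If $R$ is a normal domain of depth at least $7$, there are also cyclic modules of finite projective dimension with these lifting properties.
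\end{cor}

\begin{proof}
By Theorems \ref{univ} and \ref{cyclic}, it is enough to find solutions of systems that behave in this way.

(1) By Theorem \ref{all}, some solution $\xi$ of some system $F$ does not lift to $T$. Let $F^{(n)}$ consist of all $n$-fold products of members of $F$. Every preimage of $\xi$ in $T_n$ is a solution of $F^{(n)}$. On the other hand, since $T$ is reduced, every solution of $F^{(n)}$ in $T$ is a solution of $F$.

(2) If $f\in\n^2$, write $f=\sum a_ib_i$ with $a_i,b_i\in\n$. Put $P=\sum X_iY_i$ and $\xi=(\bar a,\bar b)$. In the other case, write $p=\sum a_ib_i$ in $R$ with $a_i,b_i\in\m$. Put $P=p-\sum X_iY_i$ and $\xi=(a,b)$.

In both cases, $P(\xi')$ is a unit multiple of $f$ for every preimage $\xi'$ of $\xi$ in $T$. In the first case this holds because $P(\xi')\in f+f\n$. In the second it holds because $P(\xi')\in(f)\setminus\n^2$. So $\xi$, as a solution of $P^n=0$, lifts to $T_m$ exactly when $m\leq n$.
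\end{proof}

This answers Question \ref{qD}. For $T$ regular and $\dim R\geq4$, weakly liftable modules that do not lift exist unless all modules lift, and they always exist when $f\in\n^2$. For $f\in\n\setminus\n^2$ and $\dim R\leq2$ there are none, by Theorem \ref{two}.

\begin{eg}\label{high}
Let $d\geq4$ and $e\geq2$, and put
\[
T=\ZZ_p[[x_1,\dots,x_d,f]]/(p-x_1^2-f^e).
\]
Then $T$ is regular, $f\in\n\setminus\n^2$, and $R=\ZZ_p[\sqrt p\,][[x_2,\dots,x_d]]$. Since $T_e\cong R[f]/(f^e)$, every $R$-module lifts to $T_e$. In particular every $R$-module weakly lifts, so the obstructions of \cite{Da} all vanish.

Suppose that $x_1+\delta$, with $\delta\in(f)$, is a solution of $X^2=p$ in $T_{e+1}$. Then $\delta(2x_1+\delta)=f^e$. As $2x_1$ is a nonzerodivisor in $R$, this forces $\delta=f^e\eta$ for some $\eta$. But then $2x_1\bar\eta=1$ in $R$, which is impossible. By Theorem \ref{univ}, some $R$-module of projective dimension at most $3$ does not lift to $T_{e+1}$.
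\end{eg}

\begin{rmk}
Lemma \ref{frame} is the essential use of depth four. In depth three, two of the modules $E_j$ can meet only in codimension three. A deformation may then smooth their union, and Lemma \ref{quot} no longer applies.
\end{rmk}

The following problems remain.

1) Let $T$ be regular, $f\in\n\setminus\n^2$ and $\dim R=3$. If all $R$-modules lift to $T$, must all solutions of systems lift? The example of \cite{DC} shows that Theorem \ref{two} does not extend to this dimension.

2) Suppose that $R$ is Cohen--Macaulay of dimension at least four. Can the module in Theorem \ref{univ} be replaced by one of finite length and finite projective dimension?

3) Can the ideal in Theorem \ref{cyclic} be taken prime? A positive answer would determine the rings of large dimension over which $R/P$ lifts for every prime $P$, a question that goes back to \cite{Ho}.

\end{document}
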